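\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{A Topological Obstruction to Stabilizing Hyperbolic Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous hyperbolic extra dimensions cannot be stabilized by matter obeying the null energy
condition. We show that the obstruction is topological, and survives warping, inhomogeneity and
arbitrarily rapid time dependence. Suppose that the bulk metric stays within a bounded factor of the
product of a flat FRW universe and a compact hyperbolic manifold. Then the null energy condition can
hold only for a bounded number of internal curvature times, whatever the expansion history and the
internal volume. No symmetry and no bound on derivatives of the metric is assumed. A finite lifetime
follows for every $d$-dimensional internal space whose fundamental group grows faster than $r^d$,
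and so for every aspherical space that is not homotopy equivalent to a flat one. The proof uses a
sharp inequality for the mean area of light fronts. We also bound from below the negative energy
that stabilization requires, and exclude a de Sitter future for stabilized internal spaces with
infinite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}
Any theory with extra dimensions must explain why they have kept their size while the other three
have expanded. The question is especially pressing for compact hyperbolic manifolds (CHMs). Their
volume can grow exponentially with their diameter, which makes them attractive for the hierarchy
problem \cite{KMST}, but their curvature drives them to expand. Carroll, Geddes, Hoffman and Wald
\cite{CGHW} showed that a homogeneous, negatively curved internal space cannot be held static by
ordinary matter. Nasri, Silva, Starkman and Trodden \cite{NSST} allowed for
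Friedmann-Robertson-Walker (FRW) expansion and a spherical factor, and found that a viable cosmology
still violates the null energy condition (NEC).

Both arguments evaluate the Einstein equations on an exact product metric. Realistic sources warp
and deform the internal space, and a deformation of small amplitude and short wavelength can change
the local curvature completely. One might therefore hope that inhomogeneous or oscillating
configurations succeed where homogeneous ones fail.

Later work has closed parts of this loophole. Static warped compactifications are constrained in
\cite{DK,DHU,DDMT}. For a maximally symmetric external space, the lower bound on weighted Ricci
curvature in \cite{DDMT} can be combined with Wylie's splitting theorem \cite{Wylie}. It follows
that a smooth static Minkowski or de Sitter vacuum obeying the NEC has a virtually abelian
fundamental group. Less is known about time-dependent metrics. Wesley and Steinhardt
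\cite{Wesley,SW} used the NEC to limit cosmic acceleration. They assume exact FRW symmetry, and
conditions on the internal curvature and on the relation between warp factor and volume element.
Koster and Postma \cite{KP} showed that the last condition is a real restriction, without which
those arguments fail. The theorems of \cite{RT,Tonioni} use the strong energy condition or a
strengthening of it, and so do not allow for a positive bulk cosmological constant. There are also
singularity theorems for extra dimensions \cite{Penrose,CS}, and theorems relating the NEC to the
fundamental group \cite{AG,GL}. These draw conclusions about geodesic completeness from hypotheses
on curvature, on extrinsic curvature or on conformal infinity.

Here we prove the no-go result without a metric ansatz. We ask only that the metric stay within some
factor $\kappa$, which need not be close to one, of a product with a fixed internal space. For a
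$d$-dimensional CHM of curvature radius $R_h$, the NEC then limits the duration $T$ of such an era to
\be
T\le C(d)\,\kappa^{6(d+3)}R_h \ ,
\label{intro}
\ee
for every scale factor $a(t)$. The underlying idea, to compare the growth of the universal cover
with a curvature bound on volumes, is Milnor's \cite{Milnor}. The difficulty in a time-dependent
space-time is that the NEC controls light cones in terms of the affine parameter, and redshift can
make this exponentially larger than the elapsed time. We overcome it by averaging over the vertex
of the cone, because Liouville's theorem prevents most rays from being strongly redshifted.

Section \ref{covers} collects the geometry that we need. In section \ref{fronts} we derive the
inequality for light fronts, and in section \ref{cosmology} we prove (\ref{intro}) and its extension
to other topologies. We then give a local version, which measures the negative energy that quantum
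matter would have to supply, and finish with a consequence for accelerating universes.

\section{Internal Spaces and Their Covers}
\label{covers}
Let $Y$ be a closed connected $d$-manifold with infinite fundamental group $\Gamma$. Fix a reference
metric $\gamma$ on $Y$ and lift it to the universal cover $\tilde Y$. Areas will mean Hausdorff
measures, and $\Omega_k$ is the area of the unit $k$-sphere. The internal space enters our argument
only through the nondecreasing function
\be
A(\rho)=\inf\left\{{\rm Area}(\partial U)\,:\,U\subset\tilde Y\ \mbox{is compact and contains a
ball of radius}\ \rho\right\}
\ee
and the associated length
\be
L_Y=\sup_{\rho>0}\frac{\rho^d}{A(\rho)} \ .
\ee

Suppose that $\gamma$ has nonpositive sectional curvature. The nearest-point projection onto a ball
in $\tilde Y$ does not increase distances, and it maps $\partial U$ onto the bounding sphere. Hence
$\partial U$ has at least the area of that sphere, and $A(\rho)\ge\Omega_{d-1}\rho^{d-1}$. For a flat
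manifold equality holds and $L_Y=\infty$. For a CHM $H^d/\Gamma$, with $d\ge2$,
\be
A(\rho)=\Omega_{d-1}\left[R_h\sinh(\rho/R_h)\right]^{d-1} \ , \qquad
L_Y\le\frac{2R_h}{\Omega_{d-1}} \ ,
\label{Lhyp}
\ee
since $x^d/\sinh^{d-1}x\le x^2/\sinh x<2$. This bound does not depend on $\Gamma$.

For general $Y$ we use two standard results. Let $v(r)$ count the elements of $\Gamma$ that are words
of length at most $r$ in a fixed set of generators. Below, $c$ denotes positive constants depending
on $(Y,\gamma)$ and on the exponents.
\begin{enumerate}
\item Either $v(r)\ge c\,r^q$ for every $q$, or $\Gamma$ is virtually nilpotent and $v(r)$ lies
between two constant multiples of $r^\nu$. In the second case $\nu=\sum_i i\,r_i$, where the $r_i$
are the ranks of the lower central quotients of a nilpotent subgroup of finite index
\cite{Gromov,Bass}. We call $\nu$ the growth degree, and set $\nu=\infty$ in the first case.
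\item If $v(r)\ge c\,r^q$ with $q\ge1$, then balls in $\tilde Y$ of radius $\rho\ge1$ have volume at
least $c\rho^q$ \cite{Milnor}. A compact set of volume $V$ then has boundary area at least
$cV^{(d-1)/d}$ for $V\le1$, and at least $cV^{(q-1)/q}$ for $V\ge1$ \cite{CSC}.
\end{enumerate}
Consequently, for every finite $q$ with $1\le q\le\nu$,
\be
A(\rho)\ge c\rho^{d-1}\quad(\rho\le1) \ , \qquad A(\rho)\ge c\rho^{q-1}\quad(\rho\ge1) \ .
\label{iso}
\ee
Since a finite $\nu$ is an integer, $L_Y$ is finite whenever $\nu>d$, for every choice of $\gamma$.

The condition $\nu>d$ is topological. It holds for the products of CHMs and spheres considered in
\cite{NSST}, whose groups grow exponentially. It also holds for all aspherical manifolds, meaning
those with contractible $\tilde Y$, except the homotopy types of flat manifolds. Indeed, if $Y$ is
aspherical and $\Gamma$ is virtually nilpotent, then $\sum_i r_i=d$. So $\nu\le d$ forces the
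torsion-free group $\Gamma$ to be virtually abelian, and hence to be the group of a flat manifold.

\section{Light Fronts and the Null Energy Condition}
\label{fronts}
Consider a smooth space-time with $n$ spatial dimensions, foliated by Cauchy surfaces $\Sigma_t$,
\be
ds^2=-N^2dt^2+h_{ij}(dz^i+\beta^idt)(dz^j+\beta^jdt) \ .
\label{adm}
\ee
In our application $n=d+3$. The Einstein equations are used only through
$R_{AB}k^Ak^B=8\pi G\,T_{AB}k^Ak^B$ for null $k^A$, so that the NEC reads $R_{AB}k^Ak^B\ge0$. A
cosmological constant of either sign drops out.

Fix times $s<t$ and a compact region $K\subset\Sigma_s$. Let $K_u=J^+(K)\cap\Sigma_u$ be its causal
future at time $u$, and define
\be
{\cal N}(u)=\left(\int_{K_u}N^n\,dV\right)^{1/n} \ ,
\ee
where $dV$ is the volume element of $h$. A light ray leaving $K$ is labelled by a point $p\in K$ and
a unit spatial direction $\omega$. We write $SK$ for the set of these labels, with measure
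$dV d\omega$. Normalize the affine tangent $k$ of each ray to have unit energy at $p$, as measured by
the observer normal to the slices, and let $E_u$ be its energy at time $u$. Since $k^t=E_u/N$, the
affine length of the ray between the two slices is
\be
\ell(p,\omega)=\int_s^t\frac{N}{E_u}\,du \ .
\label{ell}
\ee

We first bound $\ell$ on average. Parametrized by time, the rays follow the flow of the Hamiltonian
$N|P|_h-\beta^iP_i$, with $E=|P|_h$. This flow preserves the phase space volume
$E^{n-1}dE\,dVd\omega$ and commutes with rescalings of the momentum $P$. Let $\Phi_u$ send the
initial position and direction of a ray to those at time $u$. For $S\subset SK$, the rays with labels
in $S$ and initial energy below $1/E_u$ become the rays with labels in $\Phi_u(S)$ and energy below
$1$. Equating the two phase space volumes gives
\be
\int_SE_u^{-n}\,dVd\omega=\int_{\Phi_u(S)}dVd\omega \ .
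\ee
All rays from $K$ lie in $K_u$ at time $u$. The $L^n(SK)$ norm of $N/E_u$ is therefore at most
$\Omega_{n-1}^{1/n}{\cal N}(u)$, and Minkowski's integral inequality applied to (\ref{ell}) yields
\be
\left(\int_{SK}\ell^{\,n}\,dVd\omega\right)^{1/n}\le\Omega_{n-1}^{1/n}\int_s^t{\cal N}(u)\,du \ .
\label{liouville}
\ee
This use of Liouville's theorem is in the spirit of Santal\'o's formula in Riemannian geometry (see
\cite{Croke}).

Now lift $p$ to a point $\tilde p$ of the universal cover, and define its light front at time $t$ to
be $F(p,t)=\partial J^+(\tilde p)\cap\tilde\Sigma_t$. By global hyperbolicity, every point of the
front is reached by a null geodesic from $\tilde p$ with no conjugate point before its end \cite{HE}.
Let ${\cal U}\subset SK$ be the set of rays that end on their front. It is closed, because the
chronological relation is open. Let $j(\lambda)$ be the cross-sectional area of the light cone per
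unit initial solid angle, at affine distance $\lambda$ along a ray. The cross-section of a null
hypersurface does not depend on how the cut is tilted, so $j(\ell)$ is the Jacobian of the map from
initial directions to $\tilde\Sigma_t$. The area formula then gives
\be
{\cal A}(p,t)\equiv\int_{\{\omega\,:\,(p,\omega)\in{\cal U}\}}j(\ell)\,d\omega\ \ge\
{\rm Area}\,F(p,t) \ .
\label{areaformula}
\ee

On a ray in ${\cal U}$ the expansion $\theta=j'/j$ is finite for $0<\lambda<\ell$ and obeys the
Raychaudhuri inequality $\theta'\le-\theta^2/(n-1)-R_{AB}k^Ak^B$. The difference
$\vartheta=\theta-(n-1)/\lambda$ vanishes at the vertex and satisfies
\be
(\lambda^2\vartheta)'\le-\frac{\lambda^2\vartheta^2}{n-1}-\lambda^2R_{AB}k^Ak^B
\le-\lambda^2R_{AB}k^Ak^B \ .
\ee
Since $\vartheta$ is the derivative of $\ln(j/\lambda^{n-1})$, two integrations give
\be
j(\ell)\le\ell^{\,n-1}e^{-W} \ , \qquad
W\equiv\int_0^\ell\frac{\lambda(\ell-\lambda)}{\ell}\,R_{AB}k^Ak^B\,d\lambda \ .
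\label{focus}
\ee
The quantity $W$ is a dimensionless averaged null energy, independent of the normalization of $k$.
This step is standard. The weight in $W$ is familiar from the van Vleck determinant \cite{Visser},
and $j\le\ell^{\,n-1}$ is the light-cone theorem \cite{CBCM,Grant}, which bounds areas at fixed
affine parameter.

To obtain a bound at fixed time, put the measure $d\mu=N(p)\,j(\ell)\,dVd\omega$ on ${\cal U}$. By
(\ref{focus}), the integral of $e^Wd\mu$ is at most $\int_{SK}N\ell^{\,n-1}dVd\omega$. H\"older's
inequality with exponents $n$ and $n/(n-1)$, followed by (\ref{liouville}), gives
\be
\int_{\cal U}e^W d\mu\le\Omega_{n-1}\,{\cal N}(s)\left[\int_s^t{\cal N}(u)\,du\right]^{n-1} \ .
\label{master}
\ee
No energy condition has been used so far. If the NEC holds then $W\ge0$, and we arrive at the
{\em light-front inequality}
\be
\int_K{\cal A}(p,t)\,N\,dV\le\Omega_{n-1}\,{\cal N}(s)\left[\int_s^t{\cal N}(u)\,du\right]^{n-1} \ .
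\label{front}
\ee

Its meaning is simplest for compact slices of volume $V_u$, with $N=1$ and $K=\Sigma_s$. The mean
area of the fronts then obeys
\be
\frac{1}{V_s}\int_{\Sigma_s}{\cal A}\,dV\le
\Omega_{n-1}\left[\int_s^t\left(\frac{V_u}{V_s}\right)^{1/n}du\right]^{n-1} \ .
\ee
On average, light fronts in the cover can outgrow their Euclidean size only if the total volume of
space increases. The inequality is sharp, with equality for toroidal quotients of Minkowski space and
of flat-sliced de Sitter space.

\section{Inhomogeneous Hyperbolic Cosmology}
\label{cosmology}
We now take the space-time to be $[0,T]\times{\mathbb R}^3\times Y$, with a general smooth metric
(\ref{adm}). Let $a(t)$ be any positive continuous function, and introduce the reference spatial
metric
\be
h_0=a(t)^2d{\bf x}^2+\gamma \ .
\ee
We say that the extra dimensions are {\em $\kappa$-stabilized}, for a constant $\kappa\ge1$, if there
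are coordinates in which
\be
\kappa^{-2}h_0\le h\le\kappa^2h_0 \ , \qquad N\le\kappa \ , \qquad N-|\beta|_h\ge\kappa^{-1}
\label{stab}
\ee
everywhere. Thus lengths, and the rates of clocks at fixed coordinates, agree with those of the
product to within a factor $\kappa$. All components of the metric, including the off-diagonal ones,
may depend on all coordinates, and their derivatives are unrestricted. The spatially flat ansatz of
\cite{NSST} is the case $\kappa=1$.

Two properties of causal curves follow from (\ref{stab}). Every causal curve has speed less than
$2\kappa^2$ with respect to $h_0$, so the slices are Cauchy surfaces. Conversely, every curve of speed
at most $\kappa^{-2}$ is causal, because it has $|\dot z+\beta|_h\le\kappa^{-1}+|\beta|_h\le N$.

Assume the NEC, and write $b=a^{3/n}$. We apply (\ref{front}) with $K$ the product of $Y$ and a
comoving cube of side $\Lambda$. With $V_0=\Lambda^3\,{\rm Vol}(Y)$, the bounds (\ref{stab}) and the
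finite speed of propagation give
\be
\int_KN\,dV\ge\kappa^{-n-1}b(s)^nV_0 \ , \qquad
{\cal N}(u)\le\kappa^2b(u)V_0^{1/n}\left[1+{\cal O}(\Lambda^{-1})\right] \ ,
\ee
uniformly for $s\le u\le t$. Letting $\Lambda\to\infty$, we find
\be
\inf_{p\in\Sigma_s}{\cal A}(p,t)\le
\Omega_{n-1}\kappa^{3n+1}\left[\int_s^t\frac{b(v)}{b(s)}\,dv\right]^{n-1} \ .
\label{upper}
\ee

For a lower bound, choose any intermediate time $u\in(s,t)$. A signal from $\tilde p$ can move in
${\mathbb R}^3$ until time $u$ and in $\tilde Y$ afterwards. Hence the compact set
$J^+(\tilde p)\cap\tilde\Sigma_t$ contains the product of a comoving ball of radius $\xi$ and an
internal ball of radius $\rho$, where
\be
\xi=\kappa^{-2}\int_s^u\frac{dv}{a(v)} \ , \qquad \rho=\kappa^{-2}(t-u) \ .
\ee
Over each ${\bf x}$ in the first ball, the fiber of this set is a compact subset of $\tilde Y$
containing the second ball. The boundary of the fiber lies in the front and has $\gamma$-area at
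least $A(\rho)$. The front is rectifiable, since it lies in a smooth image of the sphere of
directions. The coarea formula \cite{Federer} for the projection to ${\mathbb R}^3$, with
(\ref{areaformula}) and (\ref{stab}), therefore gives
\be
{\cal A}(p,t)\ge\kappa^{1-n}\,\frac{4\pi}{3}\,[a(t)\xi]^3A(\rho) \ .
\label{lower}
\ee
Comparing with (\ref{upper}) and dropping the factor $4\pi/3$, we obtain for all $s<u<t$
\be
\left[\int_s^u\frac{a(t)}{a(v)}\,dv\right]^3A\!\left(\frac{t-u}{\kappa^2}\right)
\le\Omega_{n-1}\kappa^{4n+6}\left[\int_s^t\frac{b(v)}{b(s)}\,dv\right]^{n-1} \ .
\label{key}
\ee

It remains to choose the three times for an arbitrary expansion history. Our hypotheses are
invariant under time reversal, so we may assume that $b$ attains its maximum on $[0,T]$ at a time
$t_*\ge T/2$. Rescale ${\bf x}$ so that $b(0)=1$, and let $J\ge0$ be the integer with
$e^J\le b(t_*)<e^{J+1}$. For $0\le m\le J$ let $t_m$ be the first time at which $b=e^m$. Set
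$t_{J+1}=t_*$ and $\delta_m=t_{m+1}-t_m$. Then $b\le e^{m+1}$ on $[t_m,t_{m+1}]$.

Let $i$ be an index that maximizes $\delta_me^{-m/n}$, and define
\be
\delta=\delta_i>0 \ , \qquad X=e^{(J-i)/n} \ .
\ee
By construction $\delta_m\le\delta\,e^{(m-i)/n}$ for every $m$. Summing the geometric series,
\be
\frac T2\le\sum_{m=0}^J\delta_m\le\frac{\delta X}{1-e^{-1/n}}\le(n+1)\,\delta X \ .
\label{sum}
\ee
Now take $s=t_i$, $u=t_i+\delta/2$ and $t=t_*$, so that $t-u\ge\delta/2$. The two integrals in
(\ref{key}) satisfy
\begin{align}
\int_s^t\frac{b(v)}{b(s)}\,dv&\le\delta X\sum_{m=i}^Je^{m+1-i}\le5\,\delta X^{n+1} \ , \nonumber\\
\left[\int_s^u\frac{a(t)}{a(v)}\,dv\right]^3&\ge\left(\frac\delta2\right)^3e^{n(J-i-1)}
=\left(\frac\delta2\right)^3e^{-n}X^{n^2} \ .
\end{align}
The left side of (\ref{key}) thus contains $X^{n^2}$, and the right side only $X^{n^2-1}$. Writing
$\rho_0=\delta/(2\kappa^2)$ and recalling that $d=n-3$, we get
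\be
\delta X\le8\,e^n5^{n-1}\Omega_{n-1}\kappa^{4n+6}\frac{\delta^{\,d}}{A(\rho_0)}
=(2e)^n5^{n-1}\Omega_{n-1}\kappa^{6n}\frac{\rho_0^{\,d}}{A(\rho_0)} \ .
\ee
Together with (\ref{sum}) this proves our main result.

\medskip
\noindent{\em Let $Y$ be a closed connected $d$-manifold with infinite fundamental group, and let
$n=d+3$. If a smooth metric on $[0,T]\times{\mathbb R}^3\times Y$ is $\kappa$-stabilized for some
scale factor $a(t)$ and obeys the null energy condition, then}
\be
T\le n\,(10e)^n\,\Omega_{n-1}\,\kappa^{6n}L_Y \ .
\label{main}
\ee
{\em The right side is finite whenever the growth degree of $\pi_1(Y)$ exceeds $d$.}
\medskip

For a CHM, (\ref{Lhyp}) turns this into (\ref{intro}). The bound involves the curvature radius and
not the diameter, so a large volume does not help. For aspherical spaces the result is a
classification. A homotopy type can be stabilized forever by matter obeying the NEC if and only if it
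contains a flat manifold, the flat examples being vacuum solutions.

The constant in (\ref{main}) is crude, but the dependence on $R_h$ cannot be improved. On the exact
product, a null vector of unit energy at an angle $\psi$ to ${\mathbb R}^3$ has
\be
R_{AB}k^Ak^B=-2\dot H\cos^2\psi-\left[3\,\frac{\ddot a}{a}+\frac{d-1}{R_h^2}\right]\sin^2\psi \ ,
\ee
where $H=\dot a/a$. The case $\psi=\pi/2$ gives the inequality used in \cite{NSST}. The choice
$a=\sin(t/\tau)$, with $\tau=R_h\sqrt{3/(d-1)}$, obeys the NEC throughout $0<t<\pi\tau$.

We can also say how fast an unstabilized radion must roll. Suppose that (\ref{stab}) holds with
$h_0=a^2d{\bf x}^2+r(t)^2\gamma$, where $\gamma$ is hyperbolic of unit radius and $r>0$ is smooth.
While $r$ stays within a factor of two of a value $r_0$, the metric is $2\kappa$-stabilized. By
(\ref{intro}) this lasts at most $C'r_0$, where $C'=C(d)(2\kappa)^{6n}$. Divide $[0,T]$ at the
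successive times when $r$ has doubled or halved. On each completed interval $r$ changes by at least
half its initial value, and the last interval starts with $r\le r(0)+\int|\dot r|\,dt$. Adding the
durations,
\be
T\le C'\left[r(0)+3\int_0^T|\dot r|\,dt\right] \ .
\ee
Over long times, the mean speed of the radius is therefore at least a fixed fraction of the speed of
light. Linear growth is attained by the flat space-time $a=1$, $r=r(0)+t$.

\section{Quantum Matter : The Required Negative Energy}
\label{quantum}
Casimir energy violates the NEC, and has been proposed as a means of stabilizing CHMs
\cite{NSST,DLST}. Recent limits on such constructions, in the unwarped case, are given in
\cite{ABCV}. Since (\ref{master}) holds for any metric, it tells us how much negative energy is
needed, and it does so locally.

Let $Y$ be a CHM. Suppose only that (\ref{stab}) holds, with $a=1$, on the patch $0\le t\le T$,
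$|{\bf x}|\le4\kappa^2T$. This covers any four-dimensional geometry that is nearly flat on the scale
of the patch, including open and closed FRW universes and inhomogeneous ones. Take $K$ to be the
region $|{\bf x}|\le2\kappa^2T$ at $t=0$, and let $V_0$ be its reference volume. The causal future of
$K$ stays inside the patch, so the metric elsewhere plays no role. We have
${\cal N}^n\le8\kappa^{2n}V_0$, and the right side of (\ref{master}) is at most
$8\,\Omega_{n-1}\kappa^{2n}V_0T^{n-1}$.

Each front encloses a ball of radius $\rho=T/\kappa^2$ in ${\mathbb R}^3\times H^d$. By nearest-point
projection, its reference area is at least that of the bounding sphere, which is
\be
\rho^{n-1}\int\left[\frac{\sinh(\rho|\omega_Y|/R_h)}{\rho|\omega_Y|/R_h}\right]^{d-1}d\omega
\ \ge\ \Omega_{n-1}\rho^{n-1}\left(\frac{\sinh\zeta}{\zeta}\right)^{d-1} ,
\qquad \zeta=\frac dn\,\frac{T}{\kappa^2R_h} \ .
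\ee
Here $\omega_Y$ is the internal part of the direction. We have used that the integrand is convex and
increasing in $|\omega_Y|$, whose mean is at least the mean $d/n$ of $|\omega_Y|^2$. The total mass
of $\mu$ is thus at least $\kappa^{2-4n}\Omega_{n-1}V_0T^{n-1}(\sinh\zeta/\zeta)^{d-1}$. Dividing
(\ref{master}) by the total mass and applying Jensen's inequality, we find that the average of $W$
with respect to $\mu$ obeys
\be
\langle W\rangle\le\ln\left(8\kappa^{6n-2}\right)-(d-1)\ln\frac{\sinh\zeta}{\zeta} \ .
\label{amount}
\ee

{\em Hence, once $T$ exceeds a $d$-dependent multiple of $\kappa^2\ln(2\kappa)\,R_h$, every such
patch has $\langle W\rangle\le-1$.} The negative null energy must outweigh the positive along the
generators of the light fronts, and it must do so in every patch.

As an example, take $d=3$ and $\kappa=2$. The right side of (\ref{amount}) is negative at $\zeta=17$,
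where $(\sinh\zeta/\zeta)^2>2^{37}$. This corresponds to $T=136R_h$, which is less than $10^{-25}$
seconds for $R_h=1\,{\rm TeV}^{-1}$.

If $\partial_t$ is a Killing vector, the result has a pointwise form. Normalize $k$ to unit Killing
energy. Then $d\lambda/dt\le N(N+|\beta|_h)\le2\kappa^2$, so $\ell\le2\kappa^2T$. The weight in
(\ref{focus}) integrates to $\ell^2/6$, and so a ray with $W\le-1$ contains a point at which
\be
8\pi G\,T_{AB}k^Ak^B\le-\frac{3}{2\kappa^4T^2} \ .
\ee
At fixed $\kappa$ the required violation is of order $1/(GR_h^2)$, as in the homogeneous case, and is
not diluted by a large internal volume.

\section{Acceleration in Other Backgrounds}
Internal spaces with $1\le\nu\le d$, such as tori or $K3\times T^2$, escape (\ref{main}).
Nevertheless, (\ref{key}) restricts the expansion that can accompany them. Suppose that (\ref{stab})
and the NEC hold for all $t\ge0$, and let $B(t)=\int_0^tb\,dv$. Fix $s=0$ and any $u>0$. By
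(\ref{iso}) and (\ref{key}), at large $t$,
\be
a^3=\dot B^{\,n}\le C\,t^{1-\nu}B^{n-1} \ ,
\label{ode}
\ee
with $C$ independent of $t$. Thus $d(B^{1/n})/dt={\cal O}(t^{(1-\nu)/n})$, and so
$B={\cal O}(t^{n+1-\nu})$. Substituting this back into (\ref{ode}) gives
\be
a(t)={\cal O}\!\left(t^{\,n(n-\nu)/3}\right) \ .
\label{power}
\ee
The case $\nu>d$ is already excluded by (\ref{main}). {\em Therefore a stabilized internal space with
infinite fundamental group is incompatible with a de Sitter future unless the null energy condition
is violated.} Some assumption on the topology is necessary, since de Sitter space times a sphere of
radius $R_s$ obeys the NEC when $(d-1)/R_s^2\ge3H^2$.

For a finite era with $a=e^{Ht}$, $H>0$, and any nonpositively curved $\gamma$, there is a uniform
bound. If $HT\ge2$, take $s=0$, $u=1/H$ and $t=T$ in (\ref{key}). Using
$A(\rho)\ge\Omega_{d-1}\rho^{d-1}$ and $(1-e^{-1})^3>1/4$, we find
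\be
HT\le\frac n3\ln\left[\frac{4\,\Omega_{n-1}}{\Omega_{d-1}}\left(\frac n3\right)^{n-1}
\kappa^{6n-2}\right] \ .
\ee
The allowed number of e-folds grows only logarithmically with the distortion, and is independent of
$H$ and of the size of $Y$.

These statements complement those of \cite{SW}. That work gives stronger numerical limits, and allows
rolling moduli and simply connected spaces, within its class of metrics. Ours need neither FRW
symmetry nor the restriction identified in \cite{KP}. We do not claim that the exponent in
(\ref{power}) is optimal.

\section{Conclusions}
The no-go result of \cite{CGHW,NSST} was derived from the curvature of one particular metric. We have
shown that it follows from the growth of the fundamental group. Light fronts in the cover of a
stabilized hyperbolic space grow exponentially, while the NEC and Liouville's theorem tie their mean
area to the expansion of the spatial volume. The two are compatible only for a time of order the
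curvature radius. No bounded warping, inhomogeneity or oscillation changes this, and neither does any
choice of expansion history.

Our assumptions are Einstein gravity, a smooth metric and the bounds (\ref{stab}). Branes are covered
when they are resolved into smooth sources satisfying these bounds, but singular sources are not. The
estimates also weaken as $\kappa$ grows, and say little about exponentially deep throats over short
times. Finally, (\ref{stab}) is stronger than constancy of the four-dimensional Newton constant,
because it bounds the shape of the internal space as well as its volume. The light-front inequality
(\ref{front}) does not need this restriction. Whether the lifetime bound holds for internal spaces
whose shape degenerates at fixed volume remains open.

\end{document}
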